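\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}
\renewcommand{\Im}{{\rm Im}\,}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Higher Order Couplings in Magnetized Brane Models\\ with All Landau Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum the exchange of all massive modes in the tree-level superpotential of magnetized brane models, at every order, for stacks with distinct fluxes on $(T^2)^3$. Each coupling is a lattice sum, whose coefficients follow from an integer count of flow trees by applying one explicit Gaussian operator. For an infinite class of couplings, which includes all the four-point ones, we obtain a closed form in error functions. It is the modular completion of the polygon sum of intersecting D-brane models, and it can be exponentially larger than the area rule suggests.
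\end{abstract}

\newpage

\section{Introduction}

Gauge theories on tori with constant magnetic flux are among the few chiral compactifications whose four-dimensional couplings can be calculated \cite{Bachas,CIM}. The zero-modes are theta functions, and the Yukawa couplings are their overlap integrals. These agree with the sums over triangles in the T-dual intersecting D-brane models \cite{CIM,CIMYukawa}.

Abe, Choi, Kobayashi and Ohki \cite{ACKO} computed the overlap of $L$ zero-modes and found a finite sum of products of three-point couplings. Hamada and Kobayashi \cite{HK} allowed higher Landau levels on the external legs. Honda, Kobayashi and Otsuka \cite{HKO} extended the product formula to other backgrounds. These works treat contact couplings, in which all the fields meet at one point of the extra dimensions.

The superpotential of ten-dimensional super Yang--Mills theory is cubic, so it has no contact term with $L\ge4$. The higher order terms in four dimensions come from the exchange of massive modes, and they are suppressed only by the compactification scale. Each diagram has $L-3$ internal lines, and each line carries an infinite tower of Landau levels.

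The closest results on these diagrams come from mirror symmetry. On a single $T^2$, Polishchuk computed the four-point diagram with a flux-free internal line \cite{P1}, and all orders for the two fluxes $0$ and $1$ \cite{P3}. He also proved that the transversal tree sums are equivalent to polygon sums up to a homotopy, that is, a field redefinition \cite{P2}. If the propagator is replaced by a singular one built from a gradient flow, the diagrams count flow trees and polygons \cite{FO,KS,Kajiura}. For Witten's deformed Laplacian on a compact manifold, this count is the leading semiclassical term \cite{CLM}. Separately, polygon sums are known to be mock modular \cite{BKZ}, and such series are completed by adding error functions \cite{Zwegers,ABMP}. To our knowledge, the diagrams with the true propagator have not been evaluated for general $L$ and general fluxes.

Our aim is to evaluate them. We show that one Gaussian operator converts the singular diagrams into the true ones exactly, for every $L$ and all values of the moduli. This is Eq.~(\ref{main}). When $L-2$ legs are polarized along the same torus, it gives the closed form (\ref{closed}). The product formula of \cite{ACKO} is the case in which the operator acts on a constant. With massive exchange that formula fails, and for the couplings (\ref{closed}) it is replaced by the recursion (\ref{anomaly}).

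Section 2 defines the couplings and reduces them to integrals on a line. Section 3 rewrites the three-point and contact couplings in the form needed later. Section 4 derives the four-point coupling and then the general one. Section 5 compares them with intersecting D-brane models, and Section 6 concludes.

\section{Set-up}

We take ten-dimensional $U(N)$ super Yang--Mills theory on $(T^2)^3$. The $d$-th torus has area $A_d$ and coordinate $z_d=x_d+\tau_dy_d$, where $x_d,y_d$ have period one. The stacks carry integer Abelian fluxes $m_a^{(d)}$ and no Wilson lines. We impose $\sum_dm_a^{(d)}/A_d=0$, so that ${\cal N}=1$ supersymmetry is preserved.

An $L$-point coupling involves $L$ stacks in cyclic order. Its $a$-th leg is a bifundamental of the stacks $a$ and $a+1$, with flux
\begin{equation}
 M_a^{(d)}=m_a^{(d)}-m_{a+1}^{(d)},\qquad \sum_{a=1}^LM_a^{(d)}=0 .
\end{equation}
We assume throughout that $m_a^{(d)}\ne m_b^{(d)}$ for $a\ne b$. Then every external and internal line has non-zero flux on each torus. We drop the index $d$ when only one torus is involved.

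We use the gauge in which $\psi(x+1,y)=\psi(x,y)$ and $\psi(x,y+1)=e^{-2\pi iMx}\psi(x,y)$. Let ${\bf e}=d\bar z/(\bar\tau-\tau)$, and let $\iota$ be the contraction with $\iota{\bf e}=1$. The covariant $\bar\partial$ operator and its adjoint are
\begin{equation}\label{D}
 D={\bf e}\wedge(\partial_y-\tau\partial_x-2\pi i\tau My),\qquad
 D^\dagger=-\frac{\iota\,(\partial_y-\bar\tau\partial_x-2\pi i\bar\tau My)}{2A\,\Im\tau}.
\end{equation}
The zero-modes, labelled by $j\in\Z_M$, are
\begin{equation}\label{zeromode}
 \psi^{j,M}=\sum_{c\in-j/M+\Z}e^{-2\pi iMcx+\pi i\tau M(y-c)^2}\times
 \begin{cases}1&(M>0),\\ \gamma_M(y-c)\,{\bf e}&(M<0),\end{cases}
\end{equation}
where
\begin{equation}
 \gamma_M(y)=\sqrt{\frac{|M|}{2\pi\epsilon}}\;e^{-|M|y^2/2\epsilon},\qquad
 \epsilon=\frac1{4\pi\,\Im\tau}.
\end{equation}
These are the wavefunctions of \cite{CIM}, up to a gauge transformation and a flavor-independent normalization.

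The chiral superfields form a one-form $\Phi=\sum_d\Phi_d\,{\bf e}_d$. A massless mode $\psi_a$ is therefore a product of three factors (\ref{zeromode}), exactly one of which has negative flux. We say that the leg has {\em type} $d$ if $M_a^{(d)}<0$. Since the fluxes add up to zero, each type occurs at least once.

Up to an overall constant, the superpotential is \cite{MSS}
\begin{equation}
 W=\int{\rm tr}\Big(\frac12\Phi\wedge D\Phi+\frac13\Phi\wedge\Phi\wedge\Phi\Big),
\end{equation}
where $\int$ integrates the coefficient of ${\bf e}_1\wedge{\bf e}_2\wedge{\bf e}_3$ with the measure $\prod_ddx_ddy_d$. The modes in the image of $D$ are eaten by massive vector multiplets, so we set $D^\dagger\Phi=0$. The F-term equations of the remaining massive modes are
\begin{equation}\label{h}
 \Phi=\Phi_0-h(\Phi\wedge\Phi),\qquad h=\int_0^\infty dt\,D^\dagger e^{-tH},\qquad H=\{D,D^\dagger\},
\end{equation}
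where $\Phi_0=\sum_a\phi_a\psi_a$ is the massless part. On the solution, $\delta W=\int{\rm tr}\,\delta\Phi_0\wedge\Phi\wedge\Phi$. Iterating (\ref{h}) gives the standard tree expansion \cite{Lazaroiu} for the coefficient $Y$ of ${\rm tr}(\phi_1\cdots\phi_L)$:
\begin{equation}\label{trees}
\begin{gathered}
 \Psi_{\{a\}}=\psi_a,\qquad B_X=\sum_{X=X'X''}\Psi_{X'}\wedge\Psi_{X''},\qquad\Psi_X=-hB_X,\\
 Y=\int B_{\{1,\dots,L-1\}}\wedge\psi_L .
\end{gathered}
\end{equation}
Here $X$ is a string of consecutive legs, and the sum runs over its cuts into two non-empty strings.

This field basis is the one suited to reading off physical couplings. The massive part of $\Phi$ is orthogonal to $\Phi_0$, and the massive vector multiplets are sourced only by $[\Phi,\Phi^\dagger]$. Hence the tree-level K\"ahler potential has no terms $\phi^\dagger\phi^n$ with $n\ge2$.

The operators (\ref{D}) preserve the momentum in $x$, so we may work with one term of (\ref{zeromode}) for each leg. From the line $X$ we extract the product of the exponential factors of its legs. On what remains, (\ref{D}) becomes
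\begin{equation}\label{Dline}
 D={\bf e}\wedge\partial_y,\qquad D^\dagger=\mu\,\iota\,(v_X-\epsilon\partial_y),\qquad\mu=\frac{2\pi}A,
\end{equation}
where
\begin{equation}
 v_X=\sum_{a\in X}M_a(y-c_a)=M_X(y-c_X),\qquad M_X=\sum_{a\in X}M_a .
\end{equation}
This is the usual reduction to supersymmetric quantum mechanics on a line \cite{KS}, and from now on we identify ${\bf e}$ with $dy$.

The final $x$ integral imposes $\sum_aM_ac_a=0$. A common integer shift of the $c_a$ then extends the $y$ integral to the real line. We obtain
\begin{equation}\label{lattice}
 Y=\sum_{c\in\Lambda_1\times\Lambda_2\times\Lambda_3}F(c)\prod_{d=1}^3e^{\pi i\tau_dQ_d(c)},
\end{equation}
where on each torus
\begin{equation}
 Q(c)=\sum_aM_ac_a^2,\qquad
 \Lambda=\Big\{c_a\in-\frac{j_a}{M_a}+\Z\ \Big|\ \sum_aM_ac_a=0\Big\}\Big/\Z(1,\dots,1).
\end{equation}
The coefficient $F(c)$ is the tree sum (\ref{trees}) on $\R^3$, with the operators (\ref{Dline}) and with $\gamma_{M_a}(y_d-c_a^{(d)})\,dy_d$ for a leg of type $d$. It is defined for all $c\in\R^{3L}$.

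The series (\ref{lattice}) converges absolutely. With its exponential factor included, each external wavefunction is a Schwartz function of $y-c_a$. A product of Schwartz functions of $y-c_{X'}$ and $y-c_{X''}$ is a Schwartz function of $y-c_X$ and $c_{X'}-c_{X''}$. Also, $H$ is a harmonic oscillator centered at $c_X$, so $D^\dagger e^{-tH}$ preserves Schwartz functions and decays exponentially in $t$. By induction, the summand is a Schwartz function of the differences $c_a-c_b$ on the subspace $\sum_aM_ac_a=0$.

\section{Three-point coupling}

Consider first a contact overlap on one torus, with exactly one negative flux. The integral on the line is $\int dy\,\gamma_M=1$, so the overlap is
\begin{equation}\label{contact}
 \vartheta_{j_1\cdots j_L}=\sum_{c\in\Lambda}e^{\pi i\tau Q(c)} .
\end{equation}
For $L=3$ the three legs have different types and there is no propagator. Thus $Y=\pm\prod_d\vartheta^{(d)}_{j_1j_2j_3}$, which is the Yukawa coupling of \cite{CIM}.

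We will need a rule for merging two neighboring legs. Put
\begin{equation}\label{merge}
 M'=M_{a-1}+M_a,\qquad c'=\frac{M_{a-1}c_{a-1}+M_ac_a}{M'} .
\end{equation}
Let $Q'$ and $\Lambda'_{j'}$ belong to the resulting $L-1$ legs, where the new leg has label $j'$. Let $\Lambda''_{j'}$ be the three-point lattice with fluxes $(M_{a-1},M_a,-M')$ and labels $(j_{a-1},j_a,-j')$. Then
\begin{equation}\label{split}
 Q=Q'+\frac{M_{a-1}M_a}{M'}(c_a-c_{a-1})^2,\qquad
 \Lambda=\bigsqcup_{j'\in\Z_{M'}}\Lambda'_{j'}\times\Lambda''_{j'} .
\end{equation}
The first relation comes from completing the square. For the second, use the common shift to set $c'=-j'/M'$. The pair $(c_{a-1},c_a)$ and the other $c_b$ then vary independently.

Applied to two positive legs in (\ref{contact}), this rule gives the product formula of \cite{ACKO}. The formula holds because the coefficient of $e^{\pi i\tau Q}$ is a constant.

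\section{Higher order coupling}

\subsection{Four-point coupling}

For $L=4$ two legs have the same type. We compute one case directly, since it shows what the Landau levels do and checks the general formula. The other cases are contained in Section 4.3.

Let the legs have types $(1,1,2,3)$, with $M_2+M_3<0$ on the first torus. Since $\psi_1\wedge\psi_2=0$, only one diagram remains,
\begin{equation}
 Y=-\int\psi_1\wedge h(\psi_2\wedge\psi_3)\wedge\psi_4 .
\end{equation}
The propagator must remove ${\bf e}_1$. On the third torus, the product of legs 2 and 3 is a zero-mode. On the second torus the same holds for legs 4 and 1. Massive levels therefore propagate only on the first torus, and
\begin{equation}
 Y=\vartheta^{(2)}\vartheta^{(3)}\,\Theta_4,\qquad\Theta_4=\sum_{c\in\Lambda_1}F(c)\,e^{\pi i\tau_1Q_1(c)} .
\end{equation}

Let $X=\{2,3\}$. The function $f=h(\gamma_{M_2}dy)$ is the normalizable solution of $Df=(1-\Pi)\gamma_{M_2}dy$, where $\Pi$ projects on the zero-mode. Since $M_X<0$, this gives
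\begin{equation}
 f(y)=\int_{-\infty}^ydy'\,\big[\gamma_{M_2}(y'-c_2)-\gamma_{M_X}(y'-c_X)\big].
\end{equation}
Let $u_1,u_2,u_X$ be independent Gaussian variables, where $u_b$ has mean $c_b$ and variance $\epsilon/|M_b|$. Then
\begin{equation}
 F=-\int dy\,\gamma_{M_1}(y-c_1)f(y)=\Prob(u_1<u_2)+\Prob(u_X<u_1)-1 .
\end{equation}
The constraint $\sum_aM_ac_a=0$ gives $c_1-c_X=M_4(c_1-c_4)/(M_1+M_4)$. Evaluating the two probabilities, we find
\begin{equation}\label{4pt}
 \Theta_4=\frac12\sum_{c\in\Lambda}e^{\pi i\tau Q(c)}
 \left[\erf\Big(\frac{c_1-c_4}{\sqrt{2\epsilon G_{11}}}\Big)+\erf\Big(\frac{c_2-c_1}{\sqrt{2\epsilon G_{22}}}\Big)\right],
\end{equation}
where $G_{11}=-1/M_4-1/M_1$ and $G_{22}=-1/M_1-1/M_2$ are both positive. This has the form of Zwegers' completed indefinite theta function \cite{Zwegers}.

\subsection{Generic $L$-point coupling}

We now allow any $L$ and any types. On one torus, (\ref{Dline}) gives $H=\mu(v_X-\epsilon\partial_y)\partial_y$ on functions. For either sign of $M_X$, Mehler's formula reads
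\begin{equation}\label{mehler}
\begin{gathered}
 (e^{-tH}f)(y)=\big\langle f(\varphi_t(y)+\xi)\big\rangle,\qquad\varphi_t(y)=c_X+r(y-c_X),\\
 r=e^{-\mu M_Xt},\qquad\langle\xi^2\rangle=\epsilon\,\frac{1-r^2}{M_X},
\end{gathered}
\end{equation}
where $\xi$ is a centered Gaussian variable. On one-forms there is an extra factor $r$, as there is in the pull-back $\varphi_t^*$. The map $\varphi_t$ is the flow of $\dot y=-\mu v_X$.

Let $N(c)$ be the tree sum with all $\epsilon_d$ set to zero. Thus $\gamma_M$ is replaced by a delta function, and $D^\dagger e^{-tH}$ by $\sum_d\mu_dv_X^{(d)}\iota_d\,\varphi_t^*$. We will show that
\begin{equation}\label{main}
 \boxed{\;F=\cS N,\qquad
 \cS=\exp\Big(-\sum_{d=1}^3\frac1{8\pi\,\Im\tau_d}\sum_{a=1}^L\frac1{M_a^{(d)}}\frac{\partial^2}{\partial c_a^{(d)\,2}}\Big).\;}
\end{equation}
Together with (\ref{lattice}), this is our main result. The Laplacian in $\cS$ is indefinite, so we must also show that $\cS N$ is well defined.

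\paragraph{The function $N$.}
Fix a tree and the Schwinger parameters $t_X$ of its internal lines. Start from the point $y\in\R^3$ at the vertex of leg $L$, and follow the flow of each line $X$ for the time $t_X$. For a leg $a$ of type $d$, let $g_a(y,t;c)$ be the $d$-th coordinate of the point reached at its vertex, minus $c_a^{(d)}$.

The pull-back of a form $\omega$ under $(t,y)\mapsto\varphi_t(y)$ is $\varphi_t^*\omega-dt\wedge\sum_d\mu_dv_X^{(d)}\iota_d\varphi_t^*\omega$. The integrand of the tree is therefore the top form $\prod_a\delta(g_a)\,dg_a$, up to a reordering sign that does not depend on $c$. Hence
\begin{equation}\label{N}
 N(c)=\sum_{\rm trees}\pm\int d^3y\,d^{L-3}t\ \det\frac{\partial g}{\partial(y,t)}\ \prod_{a=1}^L\delta(g_a).
\end{equation}
By Sard's theorem and the area formula, for almost every $c$ this is the signed number of solutions of $g=0$. These solutions are the gradient flow trees of \cite{FO,KS}.

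The $g_a$ are polynomials in $y$ and in finitely many exponentials of linear functions of $t$. Khovanskii's theorem \cite{Kh} bounds the number of non-degenerate real solutions of such a system in terms of the degrees and the numbers of variables and exponentials only. So (\ref{N}) is bounded in $c$, and it remains bounded when every integrand is replaced by its absolute value.

\paragraph{Conjugation of the Feynman rules.}
We work on one torus, with the plane waves
\begin{equation}
 \chi_\lambda=\exp\Big(i\sum_{a\in X}\lambda_a(y-c_a)\Big)
\end{equation}
and their $\lambda$-derivatives, which are polynomials times plane waves. On these, $\cS$ is defined by
\begin{equation}
 \cS\chi_\lambda=e^{\epsilon Q^*(\lambda)/2}\chi_\lambda,\qquad Q^*(\lambda)=\sum_a\frac{\lambda_a^2}{M_a}.
\end{equation}
We check that $\cS$ turns each Feynman rule of $N$ into the corresponding rule of $F$.

For an external leg, $\cS1=1$. If $M_a<0$, then $\cS$ multiplies the Fourier component $e^{i\kappa_a(y-c_a)}$ of $\delta(y-c_a)$ by $e^{-\epsilon\kappa_a^2/2|M_a|}$. This produces the Fourier component of $\gamma_{M_a}$.

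At a vertex, the factors depend on disjoint sets of the variables $c_a$. Hence $\cS(f\wedge f')=\cS f\wedge\cS f'$.

For $D^\dagger$, we use $\cS c_a=(c_a-\epsilon M_a^{-1}\partial_{c_a})\cS$. Our functions depend only on the differences $y-c_a$, so $\sum_{a\in X}\partial_{c_a}=-\partial_y$. Therefore
\begin{equation}\label{conj1}
 \cS\,v_X=(v_X-\epsilon\partial_y)\,\cS .
\end{equation}

For the heat kernel, put $\rho=\sum_{a\in X}\lambda_a$. Since $\varphi_t(y)=y-(1-r)v_X/M_X$, we have $\varphi_t^*\chi_\lambda=\chi_{\lambda'}$, with
\begin{equation}\label{lambda}
 \lambda'_a=\lambda_a-(1-r)\rho\,\frac{M_a}{M_X},\qquad
 Q^*(\lambda')=Q^*(\lambda)-\rho^2\,\frac{1-r^2}{M_X}.
\end{equation}
The average over $\xi$ in (\ref{mehler}) gives the factor $\exp[-\epsilon\rho^2(1-r^2)/2M_X]$. By (\ref{lambda}) this is exactly the change in $e^{\epsilon Q^*/2}$. Thus
\begin{equation}\label{conj2}
 \cS\,\varphi_t^*=e^{-tH}\cS
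\end{equation}
on plane waves, and also on their $\lambda$-derivatives.

It follows that, for each tree and for fixed $y$, $t$ and $\kappa$, the operator $\cS$ maps the integrand of $N$ to that of $F$.

\paragraph{Integration.}
Apply (\ref{lambda}) to every internal line, and write $\rho_X,r_X$ for its parameters. The final wave vector on a given torus satisfies
\begin{equation}\label{negative}
 -Q^*(\lambda)=\sum_{M_a<0}\frac{\kappa_a^2}{|M_a|}+\sum_X\rho_X^2\,\frac{|1-r_X^2|}{|M_X|}.
\end{equation}
The vector $\lambda$ is a combination of fixed vectors with coefficients $\kappa_a$ and $(1-r_X)\rho_X$. Since $(1-r)^2\le|1-r^2|$ for $r>0$, Eq.~(\ref{negative}) implies
\begin{equation}\label{cone}
 |\lambda|^2\le-C\,Q^*(\lambda),
\end{equation}
where $C$ depends only on the fluxes. So the growing directions of $\cS$ never occur.

Multiply $e^{\epsilon Q^*/2}$ by a smooth cutoff which equals one on a neighborhood of the cone (\ref{cone}). Outside a ball, take the cutoff to be homogeneous and supported in the same cone with a larger $C$. The result is a Schwartz function. Let $K(c)$ be the inverse Fourier transform of the product of these functions for the three tori. On any tempered distribution whose Fourier transform is supported in the cones, $\cS$ is convolution with $K$, whichever cutoff is chosen.

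The kernel $K$ does not depend on $y$, $t$ or $\kappa$. The $\kappa$ integrals converge as tempered distributions for $N$, and absolutely for $F$ by (\ref{negative}). Hence, at fixed $(y,t)$, the integrand of $F$ is $K$ convolved with the integrand of (\ref{N}). The bound stated after (\ref{N}) allows us to integrate over $(y,t)$ by Fubini's theorem. We obtain $F=K*N$, and the Fourier transform of $N$ is supported in the cones. This proves (\ref{main}).

\medskip
Two properties follow. First, $\int K=1$ and $K$ can be taken to scale with $\sqrt{\epsilon_d}$. So $F(c)\to N(c)$ as all $\Im\tau_d\to\infty$, wherever $N$ is locally constant.

Second, $N$ is unchanged by a positive rescaling of the $c_a^{(d)}$ on any one torus. So $F$ depends only on $c^{(d)}/\sqrt{\epsilon_d}$, and (\ref{main}) gives
\begin{equation}\label{vigneras}
 \sum_a\Big(c_a\partial_{c_a}-\frac{\epsilon}{M_a}\partial_{c_a}^2\Big)F=0
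\end{equation}
on each torus. By Vign\'eras' theorem \cite{Vigneras}, if $F$ is a function of $c\sqrt{\Im\tau}$ obeying (\ref{vigneras}) and $Fe^{\pi i\tau Q}$ is Schwartz, its sums over the dual cosets of an even lattice of rank $n$ form a vector-valued modular form of weight $n/2$. Each $\Lambda$ is such a coset, with $n=L-2$. Hence $Y$ has weight $(L-2)/2$ in each $\tau_d$, like a product of $L-2$ three-point couplings.

\subsection{Closed form and recursion}

Let $L\ge4$, and suppose that $L-2$ legs have the same type, which we call type 1. We number the legs so that leg $L$ has type 3, and let $p$ be the leg of type 2. Quantities without a torus index now refer to the first torus. There $M_p$ and $M_L$ are positive and all other fluxes are negative.

Put $\eta_a=1$ for $a\le p$ and $\eta_a=-1$ for $a>p$. With cyclic indices, define
\begin{equation}\label{sG}
 s_a=\eta_a(c_a-c_{a-1}),\qquad G_{aa}=-\frac1{M_{a-1}}-\frac1{M_a},\qquad G_{a,a+1}=G_{a+1,a}=-\frac1{|M_a|},
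\end{equation}
with all other $G_{ab}$ zero. Then $G$ is the Gram matrix of the linear forms $s_a$ with respect to $-Q^*$.

We call $I\subset\{1,\dots,L\}$ {\em admissible} if $m_a-m_b$ takes both signs as $a\le p$ and $b>p$ run over the stacks outside $I$. We will see that the submatrix $G_I$ is then positive definite. Define
\begin{equation}
 E_I=\int_{\xi_a<s_a\ (a\in I)}\frac{d^{|I|}\xi}{\sqrt{\det(2\pi\epsilon G_I)}}\;e^{-\xi^TG_I^{-1}\xi/2\epsilon},\qquad E_\emptyset=1 .
\end{equation}
These are linear combinations of the generalized error functions of \cite{ABMP}. The coupling is
\begin{equation}\label{closed}
\boxed{\;\begin{gathered}
 Y=(-1)^{L-1-p}\,\vartheta^{(2)}\vartheta^{(3)}\,\Theta_L,\\
 \Theta_L=\sum_{c\in\Lambda}e^{\pi i\tau Q(c)}\sum_{I\ {\rm admissible}}(-1)^{L-3-|I|}E_I ,
\end{gathered}\;}
\end{equation}
where $\vartheta^{(2)}$ and $\vartheta^{(3)}$ are the contact overlaps (\ref{contact}). To derive it, we compute $N$ and write it in a form on which $\cS$ is easy to apply.

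\paragraph{Counting the trees.}
The relation between flow trees on a line and convex polygons is known \cite{FO,Kajiura}. We repeat the argument to fix the signs.

Two legs of type 1 cannot be multiplied directly, because ${\bf e}_1\wedge{\bf e}_1=0$. Every non-zero tree is therefore a chain from leg $L$ to leg $p$. The other legs are attached to it in an order $b_1,\dots,b_{L-2}$, which is a shuffle of $(1,\dots,p-1)$ and $(L-1,\dots,p+1)$. Each propagator must remove ${\bf e}_1$. Each of the $L-1-p$ legs multiplied from the right gives a minus sign. The second and third tori each contain one delta form, whose integral is 1.

On the first torus, the $n$-th vertex must lie at $c_{b_n}$. The function $N$ does not involve $c_L$, so in this calculation we let $c_L$ stand for $-\sum_{a<L}M_ac_a/M_L$. Between the vertices $n$ and $n+1$ the flow is $\dot y=\mu w_n(y)$, where
\begin{equation}
 w_n(y)=M_L(y-c_L)+\sum_{i\le n}M_{b_i}(y-c_{b_i}).
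\end{equation}
In particular, $w_0=M_L(y-c_L)$ and $w_{L-2}=M_p(c_p-y)$.

The functions $w_{n-1}$ and $w_n$ agree at the $n$-th vertex, and a flow never crosses a zero of its velocity. So the velocity has one sign along the whole chain. If it is positive, then $c_L<c_{b_1}<\dots<c_{b_{L-2}}<c_p$, and all $s_a$ are positive.

Conversely, take a generic $c$ with all $s_a>0$. Exactly one shuffle puts the $c_{b_n}$ in increasing order. The $w_n$ then join into a concave function $w$, which vanishes at $c_L$ and $c_p$ and is positive between them. So there is exactly one flow tree. The case of negative velocity is the mirror image.

Each Schwinger integral equals $\int dt\,\dot\varphi_t\,\delta(\varphi_t-c_{b_{n+1}})$, which is the sign of the velocity. With $\theta$ the step function, we find $N=(-1)^{L-1-p}N_0$, where
\begin{equation}\label{N0}
 N_0=\prod_a\theta(s_a)+(-1)^{L-3}\prod_a\theta(-s_a).
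\end{equation}

\paragraph{The cone of polygons.}
Let $V=\{c\,|\sum_aM_ac_a=0\}/\R(1,\dots,1)$. The form $Q$ has signature $(2,L-2)$ on $\R^L$, and $(1,\dots,1)$ is null. So $Q$ has signature $(1,L-3)$ on $V$. In terms of the $s_a$, the space $V$ is defined by
\begin{equation}\label{closing}
 \sum_a\eta_as_a\,(1,m_a)=0 .
\end{equation}
Thus the cone $\cC=\{s_a\ge0\}\subset V$ consists of convex polygons with sides of slopes $m_a$. Its Lorentzian geometry is that of \cite{BG}.

The function $w$ is the vertical width of the polygon. Extended by zero, it satisfies $w''=\sum_aM_a\delta(y-c_a)$. Therefore
\begin{equation}\label{area}
 {\rm Area}=\int dy\,w=\frac12\int dy\,y^2w''=\frac12Q(c).
\end{equation}
The slopes are distinct, so every non-zero point of $\cC$ has positive area.

Eq.~(\ref{closing}) says that the groups $a\le p$ and $a>p$ have equal total length and equal mean slope. A non-zero point of $\cC$ whose vanishing sides are exactly those in $I$ therefore exists if and only if $I$ is admissible. Hence the admissible sets label the non-empty faces of the polytope $\cC\cap\{\sum_as_a=1\}$, and the face $I$ has dimension $L-3-|I|$. The forms $s_a$ with $a\in I$ are then independent, and they vanish on a vector with $Q>0$. Since $V$ is Lorentzian, $G_I$ is positive definite.

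\paragraph{Applying $\cS$.}
The Brianchon--Gram identity \cite{BR} states that the indicator function of a convex polytope is the sum, over its non-empty faces, of $(-1)^{\dim}$ times the indicator function of the tangent cone. For generic $s$ with $\sum_as_a>0$, it gives
\begin{equation}\label{gram}
 N_0=\sum_{I\ {\rm admissible}}(-1)^{L-3-|I|}\prod_{a\in I}\theta(s_a).
\end{equation}
Under $s\to-s$ the left side is multiplied by $(-1)^{L-3}$. So is the right side: substitute $\theta\to1-\theta$, expand, and use Euler's relation $\sum_{I\supset I'}(-1)^{L-3-|I|}=1$ for each face $I'$. Thus (\ref{gram}) holds almost everywhere.

The Fourier transform of $\prod_{a\in I}\theta(s_a)$ is supported on the span of these $s_a$. This span lies in the cone (\ref{cone}) if $C$ is large enough. There $\cS$ is Gaussian smoothing with covariance $\epsilon G_I$, so it maps the product to $E_I$.

Finally, our substitution for $c_L$ changed $s_1$ and $s_L$ by multiples of $\sum_aM_ac_a$. This linear form vanishes on $\Lambda$, and it is $Q^*$-orthogonal to itself and to every $s_a$. It affects neither $G$ nor the values of $E_I$ on $\Lambda$. This completes the derivation of (\ref{closed}).

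\medskip
In the case of Section 4.1 the admissible sets are $\emptyset$, $\{1\}$ and $\{2\}$. The coefficient is $E_1+E_2-1$, in agreement with (\ref{4pt}). For a five-point coupling with $p=4$ and $m_1<m_5<m_2<m_3<m_4$, the coefficient is
\begin{equation}
 E_{23}+E_{24}+E_{34}-E_2-E_3-E_4+1 .
\end{equation}

\paragraph{Recursion.}
The function $E_I$ depends on $\tau$ only through $s\sqrt{\Im\tau}$, so
\begin{equation}
 \frac{\partial E_I}{\partial\bar\tau}=\frac i{4\,\Im\tau}\sum_{a\in I}s_a\frac{\partial E_I}{\partial s_a},\qquad
 \frac{\partial E_I}{\partial s_a}=\sqrt{\frac{2\,\Im\tau}{G_{aa}}}\;e^{-2\pi\Im\tau\,s_a^2/G_{aa}}\,E'_{I\setminus a}.
\end{equation}
Here $E'$ is the conditional probability at $\xi_a=s_a$. It is built from the forms $s_b-G_{ab}s_a/G_{aa}$ and their Gram matrix. By (\ref{sG}), these are the sides obtained by merging the legs $a-1$ and $a$ as in (\ref{merge}), that is, by deleting the stack $a$. The admissible sets containing $a$ correspond to the admissible sets of the remaining stacks.

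By (\ref{split}), $Q=Q'-s_a^2/G_{aa}$. The Gaussian factor changes $e^{-\pi i\tau s_a^2/G_{aa}}$ into $e^{-\pi i\bar\tau s_a^2/G_{aa}}$, and the lattice sum factorizes. We obtain
\begin{equation}\label{anomaly}
 \frac{\partial\Theta_L}{\partial\bar\tau}
 =\sum_{\{a\}\ {\rm admissible}}\frac{i}{\sqrt{8G_{aa}\Im\tau}}\sum_{j'\in\Z_{M_{a-1}+M_a}}
 \Big(\sum_{\Lambda''_{j'}}s_a\,e^{\pi i\tau s_a^2/G_{aa}}\Big)^{\!*}\ \Theta^{(a,j')}_{L-1}.
\end{equation}
Here $\Theta^{(a,j')}_{L-1}$ is the series (\ref{closed}) for the merged legs, and $\Theta_3$ is the three-point function (\ref{contact}). The bracket is the derivative of a three-point theta function with respect to its elliptic argument. So the decomposition into three-point and $(L-1)$-point couplings survives, but it gives the $\bar\tau$ derivative of the coupling.

\section{Intersecting D-brane models}

Under T-duality, the stack $a$ becomes a brane of slope $m_a$, and $\tau$ becomes the complexified K\"ahler modulus. A point $c\in\Lambda$ lists the horizontal positions of $L$ intersection points with the given flavors. In \cite{ACKO} the product formula was matched with cutting a polygon into triangles.

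Now replace $F$ by its limit $N$. By (\ref{N0}) and (\ref{area}), the terms of $\Theta_L$ with no vanishing side become
\begin{equation}\label{polygons}
 \sum_{\text{convex $L$-gons}}\pm\,e^{2\pi i\tau\,{\rm Area}} .
\end{equation}
This is the sum over worldsheet instantons given by the area rule \cite{CIMYukawa,AO,P2}. It is holomorphic, but in general only mock modular \cite{BKZ}. Eq.~(\ref{closed}) shows that the exchange of Landau levels produces this sum together with its modular completion.

The completion can be the dominant part. Take equal areas and the supersymmetric fluxes
\begin{equation}
 M_1=M_2=(-2,1,1),\qquad M_3=(1,-3,2),\qquad M_4=(3,1,-4),
\end{equation}
with labels $(j_1,j_2,j_3,j_4)=(0,0,0,1)$ on the first torus. Then $s_1\in\frac13+\Z$ and $s_2\in\Z$. With $q=e^{2\pi i\tau}$, Eq.~(\ref{4pt}) reads
\begin{equation}
 \Theta_4=\frac12\sum_{s_1,s_2}q^{6s_1^2+6s_1s_2+s_2^2}
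 \Big[\erf\big(s_1\sqrt{12\pi\Im\tau}\big)+\erf\big(s_2\sqrt{2\pi\Im\tau}\big)\Big].
\end{equation}
The polygons, including degenerate ones, are the terms with $s_1s_2\ge0$. Their areas are at least $2/3$.

For $s_1s_2<0$ the bracket is a difference of two complementary error functions. Since $\erfc(x)\le e^{-x^2}$ for $x\ge0$, the two pieces are bounded by powers of $|q|$ with exponents
\begin{equation}
 3s_1^2+(3s_1+s_2)^2,\qquad\tfrac32(2s_1+s_2)^2+\tfrac12s_2^2 .
\end{equation}
Both are at least $2/3$, except for the first one at $(s_1,s_2)=(\frac13,-1)$. For large $\Im\tau$ we therefore have
\begin{equation}\label{example}
 \Theta_4=-\frac12\,q^{-1/3}\erfc\sqrt{\frac{4\pi\Im\tau}3}+O(|q|^{2/3}),\qquad
 |\Theta_4|\simeq\frac{\sqrt3\;|q|^{1/3}}{4\pi\sqrt{\Im\tau}} .
\end{equation}
This is exponentially larger than the smallest-polygon estimate $|q|^{2/3}$. It is also not holomorphic, so it is not a finite sum of products of the three-point couplings (\ref{contact}).

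There is no conflict with the equivalence proved in \cite{P2}. A non-linear field redefinition that removes the extra term from $W$ generates terms $\phi^\dagger\phi^2$ in the K\"ahler potential, and these then carry the same physical effect.

\section{Conclusions}

We have summed the massive exchange in the tree-level superpotential of magnetized brane models on $(T^2)^3$. At every order, the coupling is the lattice sum (\ref{lattice}) with coefficients $F=\cS N$, where $N$ counts flow trees. When $L-2$ legs have the same type, we have evaluated this in closed form. The result is the modular completion of the polygon sum, and its $\bar\tau$ derivative decomposes into lower order couplings. The example (\ref{example}) shows that an estimate of a higher order operator from the area rule alone can miss the leading term.

We have assumed distinct fluxes and vanishing Wilson lines, and we have not included $\alpha'$ corrections. For the other distributions of types, which first occur at $L=5$, Eq.~(\ref{main}) is exact, but we have not reduced the integer $N$ to a finite set of linear inequalities. Flux-free internal lines, which appear when a stack is repeated, require a separate treatment.

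\end{document}
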